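# Finiteness of vortex equilibria in bounded plane domains

Claude

*Autonomous unpublished manuscript*

## Introduction.

The equilibria of $N$ point vortices in a bounded plane domain are the critical points of the Kirchhoff–Routh function [L]. The same critical points locate the blow-up of solutions of the Liouville equation (see [NS] and [DKM]).

Whether they are finite in number is the counterpart, for a fluid in a container, of Smale's sixth problem [S]. For relative equilibria in the whole plane, there are finiteness theorems for four and five vortices [HM], [Y], [YZ] and for generic circulations [X]. In a convex domain, one vortex has a unique equilibrium [CF], and several identical vortices have none [GT]. Two vortices in a domain with a small hole are studied in [GGLY]. The closest general result we know is due to Bartsch, Micheletti and Pistoia [BMP]: once $N$ and the circulations are fixed, all equilibria are nondegenerate for a residual set of domains. That set depends on the circulations, and their theorem does not tell whether a given domain belongs to it. The critical set is also the subject of the recent preprint [KR], which we have not compared with the present work.

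We prove finiteness for **every $N$ and all nonzero circulations** in two explicit classes of domains. Section 1 extends the equilibrium equations to the complex domain by letting the mirror images of the vortices move independently. Section 2 shows that a non-isolated equilibrium forces the boundary to contain an analytic arc, and deduces finiteness for every $C^1$ domain with nowhere analytic boundary. Section 3 settles the question for domains bounded by disjoint circles: the only exceptions are the disc and the concentric annuli. It also treats circular polygons whose reflection group has no finite orbit. Our methods do not cover the whole plane or polygons with straight sides.

Following a hypothetical continuum into the complex domain is a familiar strategy in algebraic finiteness problems [AK], [EP]. Here the equations are not algebraic, and we use Alexander's reflection principle [Al] in Section 2. Section 3 adapts the method of Ax [Ax] and its extension to connections by Blázquez-Sanz, Casale, Freitag and Nagloo [BCFN].

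## 1. Preliminaries.

Throughout, $\Omega\subset\mathbf C$ is a bounded domain whose boundary consists of $m+1$ disjoint Jordan curves. Let $G(z,w)=-\log|z-w|+O(1)$ be its Dirichlet Green function, and let
$$R(z)=\lim_{w\to z}\bigl(G(z,w)+\log|z-w|\bigr)$$
be its Robin function. We denote by $h_1,\dots,h_m$ the harmonic measures of the inner boundary curves.

**Definition 1.1.** Let $\Gamma_1,\dots,\Gamma_N$ be nonzero real numbers and $P$ a real polynomial in $m$ variables. For distinct points $z_1,\dots,z_N\in\Omega$, put $s_l=\sum_j\Gamma_jh_l(z_j)$ and
$$H=\sum_{j\ne k}\Gamma_j\Gamma_kG(z_j,z_k)+\sum_j\Gamma_j^2R(z_j)+P(s_1,\dots,s_m).\tag{1.1}$$
A critical point of $H$ is an *equilibrium*. We say that $\Omega$ has the *finiteness property* if there are finitely many equilibria for every choice of $N$, $\Gamma_j$ and $P$.

The case $P=0$ is the one arising in elliptic equations. Prescribing the circulations around the holes, as in [L] and [CM], corresponds to a polynomial of degree at most two.

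A *circular domain* is a bounded domain whose boundary consists of finitely many disjoint circles. By Koebe's theorem, there is a conformal map $\varphi:D\to\Omega$ from a circular domain, and it extends to a homeomorphism of the closures. Let $\Sigma=D\cup\partial D\cup\iota D$ be the Schottky double of $D$. It is a compact Riemann surface of genus $m$ with an anticonformal involution $\iota$. We regard $G$ and $h_l$ as functions on $D$, and set
$$z=\varphi\ \text{ on }D,\qquad z=\overline{\varphi\circ\iota}\ \text{ on }\iota D .$$

The forms $\omega_l=\partial h_l$ extend by reflection to a basis of the holomorphic differentials on $\Sigma$. Extend $G$ to $\Sigma\times\Sigma$ so that it is odd under $\iota$ in each variable. Then $B(x,p)=2\partial_x\partial_pG(x,p)$ is a meromorphic bidifferential. Its only singularity is the double pole $-dx\,dp/(x-p)^2$ on the diagonal, and it has no residue.

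Join the outer circle to $p\in D$ by an arc in $\overline D$. This arc and its mirror image form a path from $\iota p$ to $p$. Since $G$ and $h_l$ vanish on the outer circle, integration along this path gives
$$2\partial_xG(x,p)=\int_{\iota p}^{p}B(x,\cdot),\qquad h_l(p)=\int_{\iota p}^p\omega_l .\tag{1.2}$$

We now let the two endpoints move independently. Let $\tilde\Sigma$ be the universal cover of $\Sigma$. Let $X\subset\tilde\Sigma^{2N}$ be the set of those $\tilde p$ whose projections $p_1,\dots,p_{2N}\in\Sigma$ are distinct. Put $\Gamma_{N+j}=-\Gamma_j$. For $\tilde p\in X$, define
$$\Theta_{\tilde p}(x)=\sum_{j=1}^N\Gamma_j\int_{\tilde p_{N+j}}^{\tilde p_j}B(x,\cdot)+\sum_{l=1}^m\frac{\partial P}{\partial s_l}(s)\,\omega_l(x),\qquad s_l=\sum_{j=1}^N\Gamma_j\int_{\tilde p_{N+j}}^{\tilde p_j}\omega_l .\tag{1.3}$$
This meromorphic differential on $\Sigma$ depends holomorphically on $\tilde p$. Given a local coordinate $\xi$ near $p_\nu$, we define a local holomorphic function $A_\nu$ on $X$ by the expansion
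$$\Theta_{\tilde p}=-\Gamma_\nu\left(\frac1{\xi-\xi(p_\nu)}+\frac12A_\nu(\tilde p)+O(\xi-\xi(p_\nu))\right)d\xi .$$
The function $A_\nu$ remains holomorphic when some of the points lie on $\partial D$. Consider the equations
$$\frac{z''}{z'}(p_\nu)=A_\nu(\tilde p)\qquad\Bigl({}'=\frac d{d\xi}\Bigr).\tag{$E_\nu$}$$
Equation $(E_\nu)$ says that $\Theta_{\tilde p}+\Gamma_\nu\,dz/(z-z(p_\nu))$ vanishes at $p_\nu$, so it does not depend on $\xi$. Let $Z$ be the set of solutions of $(E_1),\dots,(E_{2N})$ with $p_j\in D$ and $p_{N+j}\in\iota D$ for $j\le N$.

**Lemma 1.2.** *If $Z$ is discrete, then every equilibrium is isolated.*

*Proof.* To a configuration $(z_j)$ assign $p_j=\varphi^{-1}(z_j)$ and $p_{N+j}=\iota p_j$, with lifts joined by the paths in (1.2). Locally this defines a continuous injective map into $X$. By (1.2), we have $\Theta_{\tilde p}=2\partial\psi$ on $D$, where
$$\psi=\sum_j\Gamma_jG(\cdot,z_j)+\frac12\sum_l\frac{\partial P}{\partial s_l}(s)\,h_l .$$
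Differentiating (1.1) and using the symmetry of $G$, we get
$$\frac{\partial H}{\partial z_j}=2\Gamma_j\,\frac{\partial}{\partial z}\Big|_{z=z_j}\bigl(\psi+\Gamma_j\log|z-z_j|\bigr).$$
Thus an equilibrium satisfies $(E_1),\dots,(E_N)$. Since $\psi$ is locally constant on $\partial D$, we have $\iota^*\Theta_{\tilde p}=-\overline{\Theta_{\tilde p}}$, which gives the other $N$ equations. Hence equilibria are mapped into $Z$. ∎

We shall use the following two known results.

**Fact 1.3** ([Al]). *Let $W\subset\mathbf C^n$ be an open set invariant under complex conjugation. Let $C$ be a closed analytic subset of $W\setminus\mathbf R^n$ of pure dimension one, and $C^*$ its complex conjugate. Then the closure of $C\cup C^*$ in $W$ is an analytic subset of pure dimension one.*

**Fact 1.4** ([Ax], [R, Proposition 4]). *Let $\mathbf C\subset F\subset M$ be fields, let $W_j\in M^\times$ and $v\in M$, and let $\lambda_j\in\mathbf C$ be linearly independent over $\mathbf Q$. Suppose that*
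$$\sum_j\lambda_j\,\frac{\partial W_j}{W_j}+\partial v=0$$
*for every derivation $\partial$ of $M$ vanishing on $F$. Then $v$ and all $W_j$ are algebraic over $F$.*

## 2. Domains with nowhere analytic boundary.

We call a Jordan curve *nowhere analytic* if none of its open subarcs is a regular real-analytic arc.

**Theorem 2.1.** *Suppose that every boundary curve of $\Omega$ is nowhere analytic. Then, for all $N$, $\Gamma_j$ and $P$, every equilibrium is isolated. If in addition $\partial\Omega$ is of class $C^1$, then $\Omega$ has the finiteness property.*

*Remark.* The theorem includes $C^\infty$ domains and places no condition on the signs or partial sums of the circulations. It does not assert that the equilibria are nondegenerate. Proposition 2.4 below shows that the hypothesis is needed on all boundary curves.

The proof is by induction on the number of points that are free to move. Call $U\subset\Sigma$ a *circular region* if a neighbourhood of $\overline U$ can be mapped biholomorphically into $\mathbf C$ so that $U$ becomes a circular domain. Both $D$ and $\iota D$ are circular regions.

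**Proposition 2.2.** *Let $I\subset\{1,\dots,2N\}$. For each $\nu\in I$, let $U_\nu$ be a circular region. Let $f_\nu$ be a locally injective holomorphic function on $U_\nu$ that extends holomorphically across no point of $\partial U_\nu$. Fix arbitrary values of $\tilde p_\nu\in\tilde\Sigma$ for $\nu\notin I$, and let $Y$ be the resulting slice of $X$. Then the solutions in*
$$Y^\circ=\{\tilde p\in Y: p_\nu\in U_\nu\text{ for all }\nu\in I\}$$
*of the equations*
$$\frac{f_\nu''}{f_\nu'}(p_\nu)=A_\nu(\tilde p)\qquad(\nu\in I)\tag{2.1}$$
*form a discrete set.*

*Proof.* There is nothing to prove if $I$ is empty. Assume the assertion for all smaller index sets. The solution set is analytic in $Y^\circ$, and becomes discrete when one more coordinate is fixed. So its dimension is at most one. Suppose that it has an irreducible component $C$ of dimension one, and put $K=\overline C\setminus C$, with the closure taken in $Y$. Since $C$ is closed in $Y^\circ$, the set $K$ is disjoint from $Y^\circ$.

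**Step 1.** We show that $K\neq\emptyset$.

The normalization of $C$ has a nonconstant holomorphic map into some $U_\nu$. Its universal cover is therefore the unit disc $\Delta$, and we regard the $p_\nu$ as maps $\Delta\to\Sigma$. By Fatou's theorem, they all have nontangential limits almost everywhere on $\partial\Delta$.

Suppose that the limits of $p_\mu$ and $p_\nu$ ($\mu\ne\nu$) agree on a set of positive measure. The Luzin–Privalov uniqueness theorem then gives $f\circ p_\mu\equiv f\circ p_\nu$ for every meromorphic function $f$ on $\Sigma$. Hence $p_\mu\equiv p_\nu$, contrary to the definition of $X$.

There is thus a radius along which the $2N$ maps have distinct limits. A lift of a convergent path to a covering space converges, so the image of this radius converges in $Y$. If its limit belonged to $C$, the path would converge in the normalization, which is proper over $C$ with finite fibres. It would then converge in $\Delta$, which a radius does not. So the limit belongs to $K$.

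**Step 2.** We show that $C$ continues analytically past a suitable point of $K$.

For $\tilde p\in K$, let $J(\tilde p)$ be the nonempty set of those $\nu\in I$ with $p_\nu\in\partial U_\nu$. Choose $a\in K$ so that $J=J(a)$ has the least possible cardinality. Take local coordinates $\xi_\nu$ centred at $a$ such that, for $\nu\in J$, the region $U_\nu$ is given by $\operatorname{Im}\xi_\nu>0$. Write $\pi=(\xi_\nu)_{\nu\in J}$.

For $\tilde p\in K$ near $a$, we have $J(\tilde p)\subset J$, and equality holds by minimality. Therefore
$$\pi(K)\subset\mathbf R^J\quad\text{near }a .\tag{2.2}$$

The equations (2.1) with $\nu\in I\setminus J$ are holomorphic in a full neighbourhood of $a$. They define an analytic set $V$ there, which contains $a$ and the nearby part of $C$. Apply the induction hypothesis to $I\setminus J$, with all other coordinates fixed at their values at $a$. It shows that $a$ is isolated in $V\cap\pi^{-1}(0)$.

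We can therefore choose a small polydisc $W=W'\times W''$ about $a$, with $W'\subset\mathbf C^J$, such that $V$ does not meet $\overline{W'}\times\partial W''$. Then
$$\pi:V\cap W\to W'$$
is proper with finite fibres. (If $J=I$, this map is the identity.)

By (2.2), the map $\pi:C\cap W\to W'\setminus\mathbf R^J$ is also proper. By Remmert's proper mapping theorem, its image is analytic of pure dimension one. By Fact 1.3, this image lies in a one-dimensional analytic subset $C'$ of $W'$. Consequently
$$\hat C=V\cap W\cap\pi^{-1}(C')$$
is a one-dimensional analytic subset of $W$ containing $C\cap W$.

**Step 3.** We continue one of the functions $f_\nu$ across $\partial U_\nu$.

The germ of $\hat C$ at $a$ has finitely many branches, and one of them contains points of $C$ arbitrarily close to $a$. Parametrize it by an injective holomorphic map $\zeta(t)$, $|t|<\varepsilon$, with $\zeta(0)=a$ and with $\hat C$ smooth at $\zeta(t)$ for $t\neq0$.

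Fix $\nu\in J$. The function $\xi_\nu\circ\zeta$ vanishes at $0$ and takes some non-real values. After changing the parameter and shrinking $\varepsilon$, we may assume that it equals $t^k$ with $k\ge1$.

The set $T=\zeta^{-1}(C)$ is nonempty and lies in $\{\operatorname{Im}t^k>0\}$. It is open, since $C$ has pure dimension one. Its boundary points in $\{|t|<\varepsilon\}$ are mapped into $K$, so they satisfy $t^k\in\mathbf R$ by (2.2). Hence $T$ contains a whole sector of $\{\operatorname{Im}t^k>0\}$. On this sector,
$$\frac{f_\nu''}{f_\nu'}(t^k)=A_\nu(\zeta(t)).$$
The right-hand side is holomorphic for $|t|<\varepsilon$, and $t^k$ is a local coordinate at each nonzero point of the rays bounding the sector. So $f_\nu''/f_\nu'$ extends holomorphically across a point of $\partial U_\nu$. By integration, $f_\nu$ extends as well, a contradiction. ∎

*Proof of Theorem 2.1.* If $\varphi$ extended across a point of $\partial D$, its derivative would be nonzero at a nearby boundary point, and $\partial\Omega$ would contain an analytic arc. Thus $z$ extends across $\partial D$ from neither side. Apply Proposition 2.2 with $I=\{1,\dots,2N\}$, $f_\nu=z$, $U_j=D$ and $U_{N+j}=\iota D$. It shows that $Z$ is discrete. The first assertion follows from Lemma 1.2, and the second from Lemma A in Appendix A. ∎

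The natural boundary may also lie beyond $\partial D$. This gives examples with real-analytic boundary.

**Corollary 2.3.** *Let $r>1$, and let $\varphi$ be holomorphic and locally injective on $\{|x|<r\}$, with natural boundary $|x|=r$. If $\varphi$ is injective on $\{|x|\le1\}$, then $\varphi(\{|x|<1\})$ has the finiteness property.*

*Proof.* Here $\Sigma$ is the Riemann sphere. Repeat the preceding proof with $U_j=\{|x|<r\}$ and $U_{N+j}=\iota U_j$. ∎

**Proposition 2.4.** *There is a doubly connected $C^\infty$ domain, with nowhere analytic inner boundary, whose Robin function has a closed curve of critical points.*

*Proof.* The Robin function of $D=\{r<|x|<1\}$ has the form $\log|x|+\rho(\log|x|^2)$ with $\rho$ real-analytic. Its Laplacian is a negative multiple of the Bergman kernel on the diagonal, so $\rho''<0$. The symmetry $x\mapsto r/x$ gives $\rho'(\log r)=0$, and $\rho\to-\infty$ at the boundary. Hence there is $r_0\in(\sqrt r,1)$ with $\rho'(\log r_0^2)=-1/2$.

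Let $\varphi$ be a conformal map on $D$, and put $f=\varphi''/\varphi'$. The Robin function changes by $\log|\varphi'|$ under $\varphi$. So $\varphi(x)$ is a critical point of the Robin function of $\varphi(D)$ exactly when
$$1+xf(x)=-2\rho'(\log x\bar x).\tag{2.3}$$

For small real $\varepsilon\ne0$ and real $\lambda$ near $r_0$, put
$$\chi(x)=x+\varepsilon\sum_{k\ge1}e^{-k^2}(r/x)^{3^k},\qquad S(x)=\chi^{-1}\bigl(\lambda^2/\chi(x)\bigr).$$
The function $\chi$ is odd, smooth and injective on $\{|x|\ge r\}$. By Hadamard's gap theorem, $|x|=r$ is its natural boundary. Since $r_0^2>r$, the function $S$ is holomorphic on $D$ and smooth on $\overline D$, and $xS(x)$ is uniformly close to $r_0^2$. On the closed curve $\{|\chi|=\lambda\}\subset D$, we have $S(x)=\bar x$.

Continue $\rho$ holomorphically near $\log r_0^2$, and define $f$ by
$$1+xf(x)=-2\rho'\bigl(\log (xS(x))\bigr).$$
Then $f$ is odd and uniformly small. Its Laurent coefficient of $x^{-1}$ is real. For $\varepsilon=0$, this coefficient is $-2\rho'(\log\lambda^2)-1$, which changes sign at $\lambda=r_0$. We can thus choose $\lambda=\lambda(\varepsilon)\to r_0$ so that it vanishes.

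Now $\varphi'=\exp\int f$ is single-valued, even and close to $1$. It has a single-valued primitive $\varphi$, which is injective on $\overline D$. Equation (2.3) holds along $\{|\chi|=\lambda\}$.

If the inner boundary of $\varphi(D)$ contained an analytic arc, then $f$ would extend across a point of $|x|=r$. So would $S$, because $\rho''\ne0$. So would $\chi=\lambda^2/(\chi\circ S)$, which is impossible. ∎

## 3. Domains with circular boundary.

We call $\Omega$ a *circular polygon* if each boundary curve consists of finitely many arcs of circles or lines, and all interior angles are positive. It may be multiply connected. Its *reflection group* is the group generated by the reflections in these circles and lines. This group need not be discrete.

**Theorem 3.1.**

1. *A circular domain has the finiteness property if and only if it is neither a disc nor a concentric annulus.*
2. *A circular polygon has the finiteness property if its reflection group has no finite orbit on the Riemann sphere.*

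*Remark.* The exceptions in (1) come from rotations. In a concentric annulus, the Robin function attains its maximum on a circle. In the unit disc, two opposite vortices at $\pm a$ are in equilibrium whenever $|a|^2=\sqrt5-2$.

We first record the arithmetic form of the functions $A_\nu$. Let $M$ be the field of germs of meromorphic functions of $t$ at $0$, and put $\delta=d/dt$. Let $t\mapsto\tilde p(t)$ be a nonconstant holomorphic germ in $X$, and let $I$ be the set of those $\nu$ for which $p_\nu(t)$ is nonconstant.

Choose a meromorphic function $\xi$ on $\Sigma$ that is a local coordinate at every $p_\nu(0)$, and put $\xi_\nu=\xi\circ p_\nu$. Let $F\subset M$ be the field generated by all $f\circ p_\nu$, where $f$ is meromorphic on $\Sigma$ and $\nu\in I$. It is a finite extension of $\mathbf C(\xi_\nu:\nu\in I)$.

**Lemma 3.2.** *There is a finite family $u=(u_1,\dots,u_n)$ in $M$ such that $A_\nu(\tilde p(t))\in F(u)$ for all $\nu\in I$. Each $u_i$ has the form $\int^{\tilde p_\mu(t)}\eta$, where $\mu\in I$ and $\eta$ is a meromorphic differential on $\Sigma$ without residues.*

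*Proof.* Fix a point $o\in\Sigma$ different from all $p_\nu(0)$. Every period of $B(x,\cdot)$ is a holomorphic differential in $x$. Every class in $H^1(\Sigma,\mathbf C)$ is represented by a meromorphic differential with a pole only at $o$. Hence there are such differentials $\eta_1,\dots,\eta_m$ for which
$$B(x,\cdot)-\sum_l\omega_l(x)\eta_l$$
has no periods. Its integral from $q$ to $p$, divided by $d\xi(x)$, is a single-valued meromorphic function on $\Sigma^3$, and so is rational.

Substitute this in (1.3). We find that $A_\nu$ is a polynomial in the integrals of the $\omega_l$ and $\eta_l$. Its coefficients are rational functions on $\Sigma^{2N}$ that are regular at $p(0)$. ∎

Now let $\Omega$ be a circular polygon. By the classical theory of Schwarz (see [N, Chapter V]), the Schwarzian derivative $Q=\{z,\xi\}$ extends to a meromorphic function on $\Sigma$. The functions
$$y_1=z\,(z')^{-1/2},\qquad y_2=(z')^{-1/2}$$
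form a local basis of solutions of
$$y''+\tfrac12Qy=0 .\tag{3.1}$$

**Lemma 3.3.** *If the reflection group has no finite orbit, then no nonzero solution $y$ of (3.1) has $y'/y$ algebraic over $\mathbf C(\xi)$.*

*Proof.* We have $-2y'/y=q_s$ for some point $s$ of the Riemann sphere, where
$$q_s=\frac{z''}{z'}-\frac{2z'}{z-s},\qquad q_\infty=\frac{z''}{z'} .$$
Distinct points $s$ give distinct functions. Continuing $z$ out of $D$ through one side and back through another replaces $z$ by $\gamma\circ z$, where $\gamma$ is the product of the two reflections. This replaces $q_s$ by $q_{\gamma^{-1}s}$.

Such products generate a subgroup of index two in the reflection group, so this subgroup has no finite orbit. Hence $q_s$ has infinitely many branches. The same argument applies on $\iota D$, with the conjugate group. ∎

*Proof of Theorem 3.1 (2).* By Lemma 1.2 and Lemma A, it suffices to show that $Z$ is discrete. Suppose not. Then $Z$ contains a nonconstant holomorphic germ $\tilde p(t)$, to which we apply the notation above. For $\nu\in I$, evaluate the matrices
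$$g=\begin{pmatrix}y_1'&y_1\\ y_2'&y_2\end{pmatrix},\qquad a=\begin{pmatrix}0&1\\-Q/2&0\end{pmatrix}$$
at $p_\nu(t)$, and call the results $g_\nu$ and $a_\nu$. Then $\det g_\nu=1$ and $\delta g_\nu=g_\nu a_\nu\,\delta\xi_\nu$. Since $z''/z'=-2y_2'/y_2$, equation $(E_\nu)$ and Lemma 3.2 give
$$(g_\nu)_{21}/(g_\nu)_{22}\in F(u)\qquad(\nu\in I).\tag{3.2}$$

Write $\delta u_i=b_i\,\delta\xi_{\mu(i)}$, where $b_i\in F$ is algebraic over $\mathbf C(\xi_{\mu(i)})$. For a derivation $\partial$ of $M$ over $\mathbf C$, let $\Psi(\partial)$ be the tuple with components
$$\Psi_\nu(\partial)=(\partial g_\nu)g_\nu^{-1}-g_\nu a_\nu g_\nu^{-1}\,\partial\xi_\nu\quad(\nu\in I),\qquad \partial u_i-b_i\,\partial\xi_{\mu(i)}\quad(1\le i\le n).\tag{3.3}$$
Then $\Psi(\delta)=0$. By Lemma B in Appendix B, the image of $\Psi$ is $\mathfrak h\otimes M$ for a Lie subalgebra
$$\mathfrak h\subset\mathfrak{sl}_2(\mathbf C)^I\oplus\mathbf C^n .$$
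Recall that an element of $M$ is algebraic over a subfield $L\supset\mathbf C$ exactly when every derivation vanishing on $L$ annihilates it.

**Step 1.** We show that $\mathfrak h$ projects onto each factor $\mathfrak{sl}_2(\mathbf C)$.

Otherwise, some projection lies in a Borel subalgebra. There is then a nonzero constant row vector $v$ such that $v\Psi_\nu(\partial)\in Mv$ for all $\partial$. If $\partial\xi_\nu=0$, it follows that $\partial(vg_\nu)\in M\,vg_\nu$.

Now $vg_\nu=(y',y)\circ p_\nu$ for a nonzero solution $y$ of (3.1). Every derivation annihilating $\xi_\nu$ thus annihilates $(y'/y)\circ p_\nu$. So $y'/y$ is algebraic over $\mathbf C(\xi)$, contrary to Lemma 3.3.

**Step 2.** Let $\mathfrak s$ be the projection of $\mathfrak h$ to $\mathfrak{sl}_2(\mathbf C)^I$. By Step 1, its radical projects to zero in every factor, so $\mathfrak s$ is semisimple. Each projection maps exactly one simple ideal of $\mathfrak s$ isomorphically onto $\mathfrak{sl}_2(\mathbf C)$ and annihilates the others.

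This divides $I$ into classes, say $k$ of them, and $\mathfrak s\cong\mathfrak{sl}_2(\mathbf C)^k$. Moreover,
$$\mathfrak s\oplus0=[\mathfrak h,\mathfrak h]\subset\mathfrak h .$$
We claim that
$$\operatorname{trdeg}_{\mathbf C}F\le k.\tag{3.4}$$

Let $\mu$ and $\nu$ belong to the same class. Every automorphism of $\mathfrak{sl}_2(\mathbf C)$ is inner, so $\Psi_\mu=\gamma\Psi_\nu\gamma^{-1}$ for a constant $\gamma\in\mathrm{SL}_2(\mathbf C)$. By (3.3), the matrix $T=g_\mu^{-1}\gamma g_\nu$ satisfies
$$\partial T=Ta_\nu\,\partial\xi_\nu-a_\mu T\,\partial\xi_\mu$$
for all $\partial$. Its entries are therefore algebraic over $\mathbf C(\xi_\mu,\xi_\nu)$.

Suppose that $\xi_\mu$ and $\xi_\nu$ were algebraically independent. Then $T$ would be an algebraic function of two variables, with determinant $1$ and with partial derivative $Ta_\nu$ in the variable $\xi_\nu$. Giving $\xi_\mu$ a generic constant value would produce a basis of algebraic solutions of (3.1), contrary to Lemma 3.3. So the $\xi_\nu$ in one class are algebraic over any one of them, which proves (3.4).

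**Step 3.** Choose representatives $\nu_1,\dots,\nu_k$ of the classes, and put $e=\begin{pmatrix}0&0\\1&0\end{pmatrix}$. Since $\mathfrak s\oplus0\subset\mathfrak h$, there are derivations $\partial_1,\dots,\partial_k$ such that $\Psi(\partial_i)\in\mathfrak s\oplus0$ and
$$\Psi_{\nu_i}(\partial_i)=e,\qquad \Psi_{\nu_j}(\partial_i)=0\quad(j\ne i).$$
By (3.4), there are $c_0,\dots,c_k\in M$, not all zero, such that
$$\partial=c_0\delta+c_1\partial_1+\dots+c_k\partial_k$$
vanishes on $F$. The last $n$ components of $\Psi(\partial)$ are zero, so $\partial$ vanishes on $F(u)$. On the other hand, $\partial g_{\nu_i}=c_i\,e\,g_{\nu_i}$. Applying $\partial$ to (3.2), we get
$$0=\partial\,\frac{(g_{\nu_i})_{21}}{(g_{\nu_i})_{22}}=\frac{c_i}{(g_{\nu_i})_{22}^{\,2}} .$$
Thus $c_1=\dots=c_k=0$. Then $c_0\,\delta\xi_{\nu_1}=0$, so $c_0=0$ as well. This is a contradiction. ∎

*Proof of Theorem 3.1 (1).* Necessity was noted in the remark following the theorem.

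Suppose that $\Omega$ has at least three boundary circles. Let $\Delta_1,\Delta_2,\Delta_3$ be three of its complementary discs on the sphere. The product of the reflections in $\partial\Delta_i$ and $\partial\Delta_j$ is loxodromic, with its fixed points in $\Delta_i\cup\Delta_j$. A finite orbit would therefore lie in each of the three sets $\Delta_i\cup\Delta_j$, which have no common point. So (2) applies.

It remains to treat an annulus bounded by non-concentric circles. A Möbius function $w$ of $z$ maps it onto an annulus centred at $0$, and sends $z=\infty$ to a point $c\ne0,\infty$. The form $\omega=dw/w$ extends to a holomorphic differential on the torus $\Sigma$. By reflection, a branch of $w$ on $\iota D$ is again a Möbius function of $z$ with the same property, for another value of $c$. With $\beta=\omega/d\xi$, we have
$$\frac{z''}{z'}=\frac{\beta'}{\beta}+\beta-\frac{2\beta w}{w-c}.$$

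Suppose again that $Z$ contains a nonconstant germ, and put $w_\nu=w\circ p_\nu$. Since $c\ne0$, equation $(E_\nu)$ and Lemma 3.2 give
$$w_\nu\in F(u)\qquad(\nu\in I).\tag{3.5}$$
Define $\Psi$ by (3.3), with the $1\times1$ matrices $g_\nu=w_\nu$ and $a_\nu=\beta\circ p_\nu$. By Lemma B, its image is $\mathfrak h\otimes M$ for a subspace $\mathfrak h\subset\mathbf C^I\oplus\mathbf C^n$.

Let $L\subset\mathbf Z^I$ consist of those $\ell$ for which $\sum_\nu\ell_\nu p_\nu(t)$ is constant in the group $\Sigma$, and put $k=|I|-\operatorname{rank}L$. The germ $(p_\nu)_{\nu\in I}$ lies in a translate of a $k$-dimensional abelian subvariety of $\Sigma^I$, so (3.4) holds. We claim that
$$L^\perp\oplus0\subset\mathfrak h,\tag{3.6}$$
where $L^\perp\subset\mathbf C^I$ is the annihilator of $L$.

Let $(\alpha,\alpha')\in\mathbf C^I\oplus\mathbf C^n$ define a linear form vanishing on $\mathfrak h$. Write $\alpha=\sum_j\lambda_j\ell^{(j)}$, where $\ell^{(j)}\in\mathbf Z^I$ and the $\lambda_j$ are linearly independent over $\mathbf Q$. Put
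$$W_j=\prod_\nu w_\nu^{\ell^{(j)}_\nu},\qquad v=\sum_i\alpha_i'u_i .$$
Then, for every $\partial$,
$$\sum_j\lambda_j\frac{\partial W_j}{W_j}+\partial v=\sum_\nu\alpha_\nu a_\nu\,\partial\xi_\nu+\sum_i\alpha'_ib_i\,\partial\xi_{\mu(i)} .$$
By Fact 1.4, $v$ and the $W_j$ are algebraic over $F$. This is thus an identity of rational $1$-forms on a smooth projective variety with function field $F(v,W_1,W_2,\dots)$.

The right-hand side is a sum of pull-backs of differentials on $\Sigma$ without residues. Taking the residue along any prime divisor gives $\sum_j\lambda_j\operatorname{ord}W_j=0$, so all these orders vanish. Hence every $W_j$ is constant. Since $\log w=\int\omega$, this implies $\ell^{(j)}\in L$. So $\alpha$ vanishes on $L^\perp$, which proves (3.6).

Now choose $\partial_1,\dots,\partial_k$ whose images under $\Psi$ form a basis of $L^\perp\oplus0$. As in Step 3, some nontrivial combination $\partial=c_0\delta+\sum_ic_i\partial_i$ vanishes on $F$, and hence on $F(u)$. By (3.5), it annihilates every $w_\nu$, so $\Psi(\partial)=0$. This forces $c_1=\dots=c_k=0$, and then $c_0=0$, a contradiction.

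Thus $Z$ is discrete, and Lemma 1.2 and Lemma A complete the proof. ∎

**Corollary 3.4.** *Let $\Omega$ be a $C^\infty$ domain with nowhere analytic boundary, or a circular domain other than a disc or a concentric annulus. For each $N$, only finitely many $N$-point sets occur as blow-up sets of solutions of*
$$-\Delta u=\lambda e^u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$
*with $\lambda\to0$ and $\lambda\int_\Omega e^u\to8\pi N$.*

*Proof.* By [NS], such a set is an equilibrium with $P=0$ and all $\Gamma_j=1$. Apply Theorems 2.1 and 3.1. ∎

## Appendix A.

Here we pass from isolatedness to finiteness. For related estimates near a smooth boundary, see [BP].

**Lemma A.** *Suppose that $\partial\Omega$ is of class $C^1$, or that $\Omega$ is a circular polygon. For fixed $N$, $\Gamma_j$ and $P$, the equilibria lie in a compact subset of $\Omega^N$. If they are all isolated, they are finite in number.*

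*Proof.* Suppose that the first assertion fails. Then there is a sequence of equilibria for which all $p_j=\varphi^{-1}(z_j)$ converge in $\overline D$, and some limit $b$ lies on $\partial D$. Let $S$ be the set of those $j$ with $p_j\to b$.

Take a coordinate $\xi$ centred at $b$ in which $D$ is given by $\operatorname{Im}\xi>0$, and put $\xi_j=\xi(p_j)$ for $j\in S$. By reflection,
$$H=\sum_{\substack{j,k\in S\\ j\ne k}}\Gamma_j\Gamma_k\log\left|\frac{\xi_j-\bar\xi_k}{\xi_j-\xi_k}\right|+\sum_{j\in S}\Gamma_j^2\bigl(\log\operatorname{Im}\xi_j+\log|z'(\xi_j)|\bigr)+H_1,$$
where the derivatives of $H_1$ in the variables $\xi_j$ ($j\in S$) stay bounded. The first sum is invariant under dilations with real centre.

First let $\Omega$ be a circular polygon, with interior angle $\alpha\pi>0$ at $\varphi(b)$. Equation (3.1), written in this coordinate, has exponents $(1\pm\alpha)/2$ at $0$. As $z$ is bounded, $y_2$ is not a multiple of the solution with the larger exponent. Thus
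$$\xi\,\frac{z''}{z'}=-2\xi\,\frac{y_2'}{y_2}\longrightarrow\alpha-1 .$$
Differentiating $H$ along the dilation $\xi_j\mapsto e^t\xi_j$ ($j\in S$), we obtain
$$0=\alpha\sum_{j\in S}\Gamma_j^2+o(1),$$
a contradiction.

Next let $\partial\Omega$ be of class $C^1$. By Lindelöf's theorem [P, Theorem 3.2], applied locally, $\arg z'$ is continuous up to the boundary. The gradient estimate for this harmonic function gives
$$(\operatorname{Im}\xi)\,z''/z'\to0\qquad(\xi\to0).\tag{A.1}$$
After passing to a subsequence, one index $j_0\in S$ minimizes $\operatorname{Im}\xi_j$ throughout. Write $\xi_{j_0}=c+i\varepsilon$. After passing to a further subsequence, $|\xi_j-c|/\varepsilon$ is bounded for $j$ in a set $S'\ni j_0$, and tends to infinity for $j\in S\setminus S'$.

Dilate only the points of $S'$, about $c$. The interactions within $S'$ do not change. The interaction of $j\in S'$ with $k\in S\setminus S'$ has derivative $O(\varepsilon/|\xi_j-\xi_k|)=o(1)$. For $j\in S'$ we have $|\xi_j-c|=O(\operatorname{Im}\xi_j)$, so the derivative of $\log|z'(\xi_j)|$ is $o(1)$ by (A.1). Therefore
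$$0=\sum_{j\in S'}\Gamma_j^2+o(1),$$
again a contradiction. This proves the first assertion.

Finally, the functions $\prod_{k\ne j}(z_j-z_k)\,\partial H/\partial z_j$ are real-analytic on all of $\Omega^N$. The equilibria are their common zeros off the diagonals, so they form a semianalytic subset of $\Omega^N$. The connected components of a semianalytic set form a locally finite family [BM, §2]. A relatively compact semianalytic set consisting of isolated points is therefore finite. ∎

## Appendix B.

The following lemma is a form of the argument in [Ax] and [BCFN]. We include its short proof. As before, $M$ is the field of meromorphic germs at $0$, and $\delta=d/dt$.

**Lemma B.** *For $i$ in a finite set, let $\xi_i\in M$, and let $a_i$ be a square matrix with entries in $M$ that are algebraic over $\mathbf C(\xi_i)$. Let $g_i$ be an invertible matrix over $M$ with $\delta g_i=g_ia_i\,\delta\xi_i$. For a derivation $\partial$ of $M$ over $\mathbf C$, put*
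$$\Psi(\partial)=\bigl((\partial g_i)g_i^{-1}-g_ia_ig_i^{-1}\,\partial\xi_i\bigr)_i .$$
*Then the image of $\Psi$ is $\mathfrak h\otimes M$, where $\mathfrak h$ is a Lie algebra of tuples of constant matrices.*

An integral $u$ with $\delta u=b\,\delta\xi$ is included by taking
$$g=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad a=\begin{pmatrix}0&b\\0&0\end{pmatrix}.$$
The only possibly nonzero entry of the corresponding component is $\partial u-b\,\partial\xi$.

*Proof.* Since $a_i$ is algebraic over $\mathbf C(\xi_i)$, any two derivations satisfy $(\partial a_i)(\partial'\xi_i)=(\partial'a_i)(\partial\xi_i)$. Direct differentiation then gives the Maurer–Cartan identity
$$\partial\,\Psi(\partial')-\partial'\,\Psi(\partial)-\Psi([\partial,\partial'])=[\Psi(\partial),\Psi(\partial')].\tag{B.1}$$
As $\Psi(\delta)=0$, we get $\delta\,\Psi(\partial')=\Psi([\delta,\partial'])$. So the image of $\Psi$ is an $M$-subspace stable under entrywise application of $\delta$.

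Take its basis in reduced row echelon form. The derivative of a basis vector belongs to the image and vanishes in all pivot positions, so it is zero. Thus the basis is constant, and the image is $\mathfrak h\otimes M$ for a complex vector space $\mathfrak h$.

If $\Psi(\partial)$ and $\Psi(\partial')$ belong to $\mathfrak h$, then by (B.1) their bracket equals $-\Psi([\partial,\partial'])$. This is a constant element of the image, so it belongs to $\mathfrak h$. ∎
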